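\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\lo}{\ell^{O(1)}}

\begin{document}
\title{The two-point resistance of a resistor network:\\ A sparse expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wu's formula writes the resistance between two nodes of an $N$-node network as a sum of $N-1$ squares, one for each nonconstant eigenvector of the Laplacian. Even on a ring, no short part of this sum approximates the resistance. We prove that every network has $N-1$ modes for which the same formula holds exactly and is sparse for all pairs of nodes at once. The square roots of the terms add up to at most $C\sqrt{\log N\log\log N}$ times the square root of the resistance. Hence the largest $O(\epsilon^{-1}\log N\log\log N)$ terms give the resistance to relative accuracy $\epsilon$. Nothing is assumed about the graph or the conductances. The factor $\log N$ is necessary on the square lattice, and the power of $\epsilon$ is necessary on complete graphs.
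\end{abstract}

\section{Introduction}
The resistance $R_{\al\bt}$ between two nodes of a finite network is a basic quantity of circuit theory and of the theory of random walks \cite{lp}. Wu \cite{wu} showed that
\begin{equation}\label{wu}
R_{\al\bt}=\sum_{i=2}^N\frac1{\lambda_i}\,|\psi_{i\al}-\psi_{i\bt}|^2 ,
\end{equation}
where $\lambda_i$ and $\psi_i$ are the nonzero eigenvalues and the orthonormal eigenvectors of the Laplacian. The formula was later extended to complex impedances \cite{tw} and recast in terms of a minor of the Laplacian \cite{ikw}. These results say nothing about how the resistance is distributed among the terms. Eigenvectors can be spread over the whole network, and then a fixed fraction of the terms is needed even for a rough value. In this paper we remove this defect for every network, by a different choice of modes.

Approximate formulas with few terms are known. Spielman and Srivastava \cite{ss} obtained $O(\epsilon^{-2}\log N)$ terms by random projection. The closest earlier work concerns expander graphs, where Li and Sachdeva \cite{ls} and Dwaraknath, Karmarkar and Sidford \cite{dks} reached $\epsilon^{-1}$, up to logarithms, by bounding $\ell_1$ norms of vectors derived from the Green's function. On general graphs, Li and Yang \cite{ly} constructed sparse potentials whose error is controlled in aggregate over the edges. Schild, Rao and Srivastava \cite{srs} proved that electrical flows have small $\ell_1$ norm on average over the edges, and their bound was sharpened in \cite{ggns}. We borrow from \cite{srs} the idea of eliminating nodes in a chosen order and estimating the resulting hitting probabilities. For elliptic operators, localized energy-orthogonal bases were constructed in \cite{ow,sso}. Our expansion is exact, and its sparsity holds for every pair of nodes in an arbitrary network.

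The theorem is stated in Section 2 and proved in Sections 3--6. Sections 7 and 8 give lower bounds, and Section 9 supplies estimates used in the proof.

\medskip
Let $V$ be the set of nodes of a connected network with Laplacian $L$, and put $\cE(f,f')=f^TLf'$ and $\cE(f)=\cE(f,f)$. For a vector $\sigma$, thought of as a distribution of sources, we write $\sigma(f)=\sum_x\sigma(x)f(x)$ and $\sigma(B)=\sum_{x\in B}\sigma(x)$. For a matrix $G$ we write $G(\sigma,\sigma')=\sigma^TG\sigma'$. Absolute positive constants are denoted by $C$ and $c$.

\medskip\noindent
{\bf Green's functions and random walks}:

\medskip
Ground a set $S$ of nodes, and join each node $x$ to the ground by a leak of conductance $M(x)\ge0$. Let $G_S^M$ be the inverse of $L+\operatorname{diag}M$ on $V\setminus S$, extended by zero. We omit $S$ when it is the current grounded set, and omit $M$ when it is zero. The associated random walker is absorbed by $S$ and by the leaks. The following facts are standard \cite{lp}.
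\begin{enumerate}
\item[(G1)] $G_S^M$ is symmetric and nonnegative, and its entries decrease as $S$ or $M$ grows. Moreover $\sum_yG_S^M(x,y)M(y)\le1$, with equality if $S=\emptyset$.
\item[(G2)] $G_S^M(x,y)/G_S^M(y,y)$ is the probability of reaching $y\notin S$ from $x$ before absorption. It decreases as $S$ grows, and $G(x,z)\ge G(x,y)G(y,z)/G(y,y)$.
\item[(G3)] $G^M-G^{M+M'}=G^M M'G^{M+M'}=G^{M+M'}M'G^M$, with $M'$ read as a diagonal matrix.
\item[(G4)] For $B\subset V\setminus S$, the probability $e_B(x)$ of reaching $B$ before $S$ equals $G\sigma_B(x)$ for some $\sigma_B\ge0$ supported in $B$. Put $\capa B=\sigma_B(B)=\cE(e_B)$. Then $\sigma(B)^2\le\capa(B)\,G(\sigma,\sigma)$ for all $\sigma$ supported in $B$.
\end{enumerate}
Whenever a pair $\al\ne\bt$ is fixed we write $R=R_{\al\bt}$. Grounding lowers resistances, so $G(\al,\al)+G(\bt,\bt)-2G(\al,\bt)\le R$. Hence $0\le G(\al,\al)-G(\al,\bt)\le R$, and (G2) gives
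\begin{equation}\label{harnack}
f(\al)-f(\bt)\le\rho_\al f(\al),\qquad \rho_\al=\min\{1,R/G(\al,\al)\},
\end{equation}
for every $f=G\sigma$ with $\sigma\ge0$. A related inequality is used in \cite{amv}.

\section{The two-point resistance: A sparse expansion}
\begin{theorem}
Every connected network with $N\ge3$ nodes has real modes $\phi_2,\dots,\phi_N$, orthonormal with respect to $\cE$, such that for all nodes $\al,\bt$
\begin{align}
\sum_{i=2}^N|\phi_i(\al)-\phi_i(\bt)|^2&=R_{\al\bt},\label{exact}\\
\sum_{i=2}^N|\phi_i(\al)-\phi_i(\bt)|&\le C\sqrt{R_{\al\bt}\,\log N\,\log\log N}.\label{main}
\end{align}
Consequently, keeping only the $n$ largest terms of \eqref{exact} causes a relative error of at most $Cn^{-1}\log N\log\log N$.
\end{theorem}

Identity \eqref{exact} holds for any $N-1$ orthonormal modes. It is Parseval's identity for the potential $f$ of a unit current from $\al$ to $\bt$, since $\cE(f,\phi)=\phi(\al)-\phi(\bt)$ and $\cE(f)=R$ (cf.\ \cite{jt}). Wu's formula is the case $\phi_i=\psi_i/\sqrt{\lambda_i}$. The new statement is \eqref{main}. If $A$ denotes its left side, each omitted difference is at most $A/n$, so the omitted terms sum to at most $A^2/n$. This gives the last assertion.

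\medskip
{\bf Example 1}: For neighbors on a ring of unit resistors, with plane waves as eigenvectors, every term of \eqref{wu} equals $1/N$. The left side of \eqref{main} is then $\sqrt{(N-1)R}$, the largest value that \eqref{exact} allows.

\medskip
{\bf Example 2}: For neighbors on a periodic square lattice, $R$ is close to $1/2$ and each plane wave contributes at most $1/N$ to \eqref{wu}. One percent accuracy takes order $N$ plane waves, but only $O(\log N\log\log N)$ modes of the theorem.

\medskip
Section 7 shows that \eqref{main} is optimal apart from the factor $\sqrt{\log\log N}$. We have not been able to decide whether that factor can be removed. Our proof uses a fixed-point theorem and gives no bound on the time needed to find the modes. The weaker bound $C\sqrt R\log N$ is attained by the explicit rule of Example 3.

For bounded $N$, \eqref{main} follows from the Cauchy--Schwarz inequality. We therefore assume that $N$ is large and put $\ell=\lceil\log_2N\rceil$.

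\section{Modes obtained by grounding}
Fix a node $o$ and start from $S=\{o\}$. A \emph{step} grounds a further set $B$. The potentials $G\sigma$ with $\sigma$ supported in $B$ form the orthogonal complement of the functions vanishing on $S\cup B$ within those vanishing on $S$. In this space we choose an orthonormal basis consisting of the \emph{leading mode}
\[
\phi_B=e_B/\sqrt{\capa B}
\]
and $|B|-1$ \emph{subsidiary modes}. When all nodes are grounded we have $N-1$ orthonormal modes.

The steps are grouped into phases $k=k_0+1,\dots,k_1$. In phase $k$ we feed in sources $m=m_k$, where for $k_0\le k\le k_1$
\begin{equation}\label{sources}
m_k\le m_{k+1}\le4m_k,\qquad m_k(x)\ge2^k/N,\qquad m_k(V)\le14\,\ell\,2^k .
\end{equation}
Let $u=Gm$ and $J(x)=u(x)/G(x,x)$, with $J=0$ on $S$. By (G2), $J$ decreases during a phase, and $m(x)\le J(x)\le m(V)$ off $S$.

Call $B$ \emph{admissible} if $\min_Bu\ge(\capa B)^{-1/2}$. Only admissible sets will be grounded. By the maximum principle, such a step lowers $u$ by at least $(\min_Bu)e_B\ge\phi_B$.

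Call the state \emph{stable} if no single node is admissible. In a stable state
\begin{equation}\label{stable}
u(x)^2\le G(x,x),\qquad uJ\le1,\qquad u\le N2^{-k},\qquad J\le14\,\ell\,2^k .
\end{equation}
Every phase will end in a stable state, and $u_k,J_k$ denote the values at that time. Choose $k_0$ so that $14\ell\,2^{k_0}\sqrt{R_{\al\bt}}\le N^{-4}$ for all pairs. Then the initial state is stable for $m_{k_0}$, and we regard it as the end of phase $k_0$. Choose $k_1$ with $2^{k_1}/N\ge\max_x\sqrt{L_{xx}}$. Since $G(x,x)\ge1/L_{xx}$ off $S$, all nodes are grounded at the end of phase $k_1$.

Fix $\al,\bt$. Let $T_k(\al)$ be the sum of $\rho_\al\phi_B(\al)$ over the steps of phase $k+1$, with $\rho_\al$ evaluated just before the step. By \eqref{harnack}, the leading modes contribute at most $\sum_k(T_k(\al)+T_k(\bt))$ to the left side of \eqref{main}.

\begin{lemma}\label{lead}
$T_k(\al)\le C\,u_k(\al)^{1-\vartheta}\,(RJ_k(\al))^{\vartheta}$ for $\vartheta=0,\frac12,\frac34$.
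\end{lemma}
\begin{proof}
We have $\rho_\al=\int_R^\infty{\bf 1}[G(\al,\al)\le t]\,Rt^{-2}dt$. The steps with $G(\al,\al)\le t$ form a final segment of the phase. The sum of $\phi_B(\al)$ over them is at most the value of $u(\al)$ just before the first one. That value is at most $4\min\{u_k,tJ_k\}\le4u_k^{1-\vartheta}(tJ_k)^\vartheta$, evaluated at $\al$. Now integrate over $t$.
\end{proof}

By \eqref{stable} and Lemma \ref{lead},
\begin{equation}\label{crude}
T_k(\al)\le C\min\{N2^{-k},\ \sqrt R,\ R^{3/4}(\ell2^k)^{1/2}\}.
\end{equation}
Call $k$ \emph{near} for the pair if $|k+\log_2\sqrt R|\le2\ell$. The values of $k$ that are not near, which include $k_0$, contribute $O(\sqrt R)$ in total.

\medskip
{\bf Example 3}: Take $m_k=2^k/N$ at every node, and in each phase ground admissible single nodes until the state is stable. There are no subsidiary modes, and \eqref{crude} bounds the left side of \eqref{main} by $C\sqrt R\log N$.

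\medskip
To do better we ground clusters, which have larger capacity than single nodes. This lowers $u_k$. The clusters must be tight enough that their subsidiary modes are cheap, and the sources must be chosen so that every node benefits.

\section{Choice of the sources}
We use the parameters
\[
p=2^h\in[\ell^3,2\ell^3),\qquad P_i=\ell^3Q^i\quad(0\le i\le h),\qquad d_i=\lceil\log_2(P_i+1)\rceil .
\]
Here $Q$ is a sufficiently large fixed power of $\ell$. The exponent in a factor $\lo$ never depends on the choice of $Q$. Note that $d_i\le C(i+1)\log\ell\le\ell$.

For each integer $j$ with $-k_1-\ell\le j\le-k_0+\ell$, let $\nu_j$ be a probability vector on $V$, and let $\mu_j=\nu_j+1/N$, so that $\mu_j(V)=2$. For all integers $k$ put
\[
m_k=\sum_j2^{\,k-(|j+k|-2\ell)_+}\mu_j .
\]
These sources satisfy \eqref{sources}. Define
\[
g_{k,j}(x)=G_\emptyset^{\,m_k/2^j}(x,x),
\]
which decreases in $k$ and increases in $j$.

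Call $(k,j)$ \emph{active} if $k_0\le k\le k_1$ and $|j+k|\le\ell$. For an active pair we use the following notation, usually without the indices $k,j$:
\begin{gather*}
s=2^j,\qquad \hat M=m_k/s,\qquad \Gamma=G_\emptyset^{\hat M},\qquad r_i=g_{k,j}-g_{k+d_i,j},\\
\chi=\min\{1,(2-g_{k,j}/s^2)_+\},\qquad A=\{\chi>0\},\qquad M=2^k\chi\mu_j/s .
\end{gather*}
From the definition of $m_k$,
\begin{equation}\label{ahead}
M\le\hat M,\qquad \hat M+P_iM\le m_{k+d_i}/s .
\end{equation}
If $A\ne\emptyset$, let $\Gamma_i=G_\emptyset^{P_iM}$ and $\bar q_i(x,y)=P_i\Gamma_i(x,y)M(y)$. By (G1), $\bar q_i$ is a stochastic matrix that leaves $M$ invariant. Put $\tau=\Gamma_0m$, $\Pi_0=I$, $\Pi_i=\bar q_0\cdots\bar q_{i-1}$, and
\[
F_1=\frac s\ell+\sum_{i=0}^h\Pi_i\tau+\Big(\sum_{i=1}^h2^{-i}\,\Pi_ir_i\Big)^{1/2},\qquad F=\tau+\bar q_0F_1 .
\]
None of these quantities depends on $S$. We shall see that $F$ bounds the potential left at the end of a phase.

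\begin{lemma}\label{fix}
The $\nu_j$ can be chosen so that for every $j$ and $x$
\[
U_j(x):=\sum_{k:\,(k,j)\ \mathrm{active}}\chi(x)^2F(x)/s\ \le\ \Lambda:=C\sqrt{\ell\log\ell}.
\]
Terms with $A=\emptyset$ are understood to be zero.
\end{lemma}
\begin{proof}
We first bound an average, for arbitrary $\nu$. We have $M(\tau)=m(V)/P_0$ and $\mu_j\chi/s=2^{-k}M$. Invariance of $M$ and the Cauchy--Schwarz inequality give
\[
\mu_j(\chi F)/s\le\frac C\ell+\Big(2\sum_i2^{-i}\mu_j(\chi r_i)/s^2\Big)^{1/2}.
\]
If $k^*$ is the first active $k$ with $\chi(x)>0$, the sum defining $\sum_k\chi(x)r_i(x)$ telescopes, and it is at most $d_i\,g_{k^*,j}(x)\le2d_is^2$. There are at most $2\ell+1$ values of $k$. Therefore
\begin{equation}\label{avg}
\nu_j(U_j)\le\sum_k\mu_j(\chi F)/s\le C+C\Big(\ell\sum_i2^{-i}d_i\Big)^{1/2}\le\Lambda .
\end{equation}
The function $U_j(x)$ is continuous in $\nu$. Indeed, each term is continuous where $A\ne\emptyset$, and \eqref{avg} gives $\chi^2F/s\le N\Lambda\chi$, which settles the remaining points.

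We now use Nash's argument \cite{nash1}. Put $\Delta_j=(U_j-\nu_j(U_j))_+$. By Brouwer's theorem, the map $\nu_j\mapsto(\nu_j+\Delta_j)/(1+\Delta_j(V))$, applied to all $j$ at once, has a fixed point. There $\Delta_j=\Delta_j(V)\nu_j$. Since $\Delta_j$ vanishes somewhere on the support of $\nu_j$, we get $\Delta_j=0$. Thus $U_j\le\nu_j(U_j)\le\Lambda$.
\end{proof}

We fix this choice of sources from now on.

\section{Grounding of clusters}
Consider a stable state in phase $k$ and an active pair $(k,j)$ with $A\ne\emptyset$. Let
\begin{gather*}
E=\{y\in A:u(y)\ge s/\ell^2\},\\
\hat q_i(x,y)=P_i\,G^{\hat M+P_iM}(x,y)M(y),\qquad q_i(x,y)=\hat q_i(x,y){\bf 1}_E(y).
\end{gather*}
Then $q_i\le\hat q_i\le\bar q_i$.

A \emph{random tree} is a binary tree of depth $h$ whose vertices are placed at nodes of $E$. Given the position of the root, each vertex of depth $i\ge1$ is placed independently according to $q_i$ from the position of its parent. With the remaining probability it is deleted, together with its descendants. We write $\E_z$ when the root is placed at $z$, and $\E^x$ when the root is placed according to $q_0(x,\cdot)$.

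Let $W_v(f)$ be the sum of $|f(y)-f(y')|$ over the surviving edges below the vertex $v$, where $y,y'$ are the positions of their ends. Write $W(f)$ when $v$ is the root, and put
\[
D(f)=\sum_{z\in E}M(z)\,\E_zW(f).
\]
Let $\omega$ give mass $1/p$ to the position of each surviving leaf. The following estimates are proved in Section 9.

\begin{proposition}\label{est}
In a stable state:
\begin{enumerate}
\item[(a)] On $A$ we have $u\le3s$ and $G(x,x)\le8s^2$. If $\sigma$ is supported in $B\subset E$, then $\sigma(B)^2\le4\capa(B)\,\Gamma(\sigma,\sigma)$.
\item[(b)] $u\le4\tau+s/\ell^2+q_iu$ for $0\le i\le h$.
\item[(c)] Let $f=G\sigma$ with $\sigma\ge0$ and $f\le H$ on $A$. If a vertex $v$ of depth $i\ge0$ is placed according to $q_i(x,\cdot)$, for any fixed $x$, then $\E W_v(f)\le CpHQ^{-1/2}$.
\item[(d)] $D(G(x,\cdot))\le\lo Q^{-1/2}u(x)/s$ for every node $x$.
\item[(e)] $\E^x\Gamma(\omega,\omega)\le2s^2/p+\sum_{i=1}^h2^{-i}\Pi_ir_i(x)$.
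\end{enumerate}
\end{proposition}

Put $\xi=Q^{-1/4}$. A tree is \emph{regular} if $W(u)\le\xi s$, and if $W_v(G(y,\cdot))\le\xi s^2$ whenever $y$ is the position of a leaf outside the subtree of $v$. By (a), (c) and Markov's inequality, a tree grown under $\E^x$ is irregular with probability at most $\lo Q^{-1/4}$. For the second condition, apply (c) given everything outside the subtree of $v$.

Let $B_0$ be the set of leaf positions and $\theta=\min_{B_0}u$. The tree \emph{succeeds} if it is regular, $B_0\ne\emptyset$, and $\capa B_0\ge2/\theta^2$. Its \emph{cluster} is then a set $B\subset B_0$ that maximizes
\begin{equation}\label{prune}
\capa B-|B|/(p\theta^2).
\end{equation}
Comparison with $B_0$ gives $\capa B\ge1/\theta^2$, so the cluster is admissible.

\medskip\noindent
{\bf The procedure}:

\medskip
Phase $k$ begins by grounding admissible single nodes until the state is stable. Then, for each active $(k,j)$ with $A\neq\emptyset$ in turn, we fix an integer $n_0\ge s^2M(V)$ and make $\ell^7n_0$ \emph{trials}. A trial selects the node $z$ with probability $s^2M(z)/n_0$, and does nothing with the remaining probability. If $z\in E$, it grows a random tree from $z$. If the tree succeeds, we ground its cluster and restore stability by grounding admissible single nodes. Below, $\E_t$ denotes expectation given the history before trial $t$.

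\begin{lemma}\label{end}
Let $(k,j)$ be active, $k>k_0$ and $x\in A$. With probability at least $1-N^{-5}$ we have $u_k(x)\le CF_1(x)$.
\end{lemma}
\begin{proof}
Consider the state before one of the trials for $(k,j)$, and let $a(z)$ be the probability that a tree grown from $z$ succeeds. Iterating (b) gives
\[
u(x)\le\sum_{i=0}^h\Pi_i(4\tau+s/\ell^2)(x)+\E^x\omega(u).
\]
Always $\omega(u)\le3s$. For a regular tree that has leaves but does not succeed, (a) gives
\[
\omega(u)\le\theta\,\omega(B_0)+\xi s\le\sqrt{8\,\Gamma(\omega,\omega)}+\xi s .
\]
Using (e), the bound on irregular trees, and $q_0(x,z)\le P_0G(x,z)M(z)$, we obtain
\begin{equation}\label{Z}
u(x)\le CF_1(x)+3sP_0Z,\qquad Z=\sum_{z\in E}M(z)a(z)G(x,z).
\end{equation}

Let $X_t$ be the decrease of $u(x)$ in trial $t$. If a tree grown from $z$ succeeds and $y$ belongs to its cluster, then by (G2) and (a)
\[
X_t\ge\theta e_B(x)\ge\frac s{\ell^2}\,\frac{G(x,y)}{8s^2}\ge\frac{G(x,z)-W(G(x,\cdot))}{8s\ell^2}.
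\]
Hence
\[
\E_tX_t\ge\frac{s}{8\ell^2n_0}\,\big[Z-D(G(x,\cdot))\big].
\]
On the other hand, $X_t\ge0$ and $\sum_tX_t\le3s$. Convexity gives $\E_te^{-X_t/3s}\le\exp(-\E_tX_t/6s)$, and so $\E\exp(\sum_t\E_tX_t/6s)\le e$. Thus $\sum_t\E_tX_t\le36s\ell$ with probability at least $1-N^{-5}$.

In that event some trial has $\E_tX_t\le36s/(\ell^6n_0)$. By (d), that trial has $Z\le288\ell^{-4}+\lo Q^{-1/2}$. The last term of \eqref{Z} is then at most $Cs/\ell\le CF_1(x)$. For the rest of the phase $u(x)$ can only decrease.
\end{proof}

\noindent
{\bf The subsidiary modes}:

\medskip
Let $B$ be a cluster, with $G$ taken just before it is grounded. For $y\in B$ let $e^{(y)}$ be $1$ at $y$, $0$ on $S\cup B\setminus\{y\}$, and harmonic elsewhere. The difference $e_B-e_{B\setminus y}$ is a multiple of $e^{(y)}$, and $e^{(y)}$ is orthogonal to $e_{B\setminus y}$. Together with maximality in \eqref{prune}, this gives
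\[
\frac{\sigma_B(y)^2}{\cE(e^{(y)})}=\capa B-\capa(B\setminus y)\ge\frac1{p\theta^2}.
\]
By \eqref{stable}, $\sigma_B(y)\le1/G(y,y)\le1/\theta^2$. So $\capa B$ and $\cE(e^{(y)})$ are both at most $p/\theta^2\le\lo/s^2$. For any $\sigma$ supported in $B$ we have $\sigma(y)=\cE(G\sigma,e^{(y)})$, whence
\begin{equation}\label{cond}
\|\sigma\|_1\le\lo s^{-1}\sqrt{G(\sigma,\sigma)} .
\end{equation}

Assign to each node of $B$ one leaf placed there. Let $B_v$ be the set of nodes whose leaf lies below $v$, and let $\Sigma_v$ be the space of vectors supported in $B_v$ with sum zero. Exactly $|B|-1$ vertices $v$ have two children with nonempty sets. List them with descendants before ancestors. Each $\Sigma_v$ adds one dimension to the span of the earlier ones. Gram--Schmidt orthogonalization for $G(\cdot,\cdot)$ therefore gives vectors $\sigma_v$ with $G(\sigma_v,\sigma_v)=1$. We take $\varphi_v=G\sigma_v$ as the subsidiary modes. They are orthonormal, and $\cE(\varphi_v,e_B)=\sigma_v(B)=0$.

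Write $\sigma_v=\sigma'+\sigma''$, where $\sigma'\in\Sigma_v$ and $\sigma''$ lies in the span of the earlier spaces supported off $B_v$. Then $G(\sigma_v,\sigma'')=0$, and regularity gives
\[
G(\sigma'',\sigma'')=-G(\sigma',\sigma'')\le\xi s^2\|\sigma'\|_1\|\sigma''\|_1 .
\]
By \eqref{cond}, $\|\sigma'\|_1\le\lo/s$ and $\|\sigma''\|_1\le\lo\xi/s$. With $f=G(\al,\cdot)-G(\bt,\cdot)$ we conclude that
\begin{equation}\label{sub}
|\varphi_v(\al)-\varphi_v(\bt)|=|\sigma_v(f)|\le\lo s^{-1}W_v(f)+\lo\xi s^{-1}\max_B|f| .
\end{equation}

\begin{lemma}\label{subs}
Fix $\al,\bt$. With probability at least $1-N^{-5}$, the subsidiary modes contribute at most $\sum_k(T_k(\al)+T_k(\bt))+C\sqrt{R\,\ell\log\ell}$ to the left side of \eqref{main}.
\end{lemma}
\begin{proof}
By \eqref{harnack}, $|f|\le\rho_\al G(\al,\cdot)+\rho_\bt G(\bt,\cdot)$. For $y\in B$ we have $G(\al,y)\le8s^2e_B(\al)\le\lo s\,\phi_B(\al)$. So for $Q$ large, the last terms of \eqref{sub} sum over a cluster to at most $\rho_\al\phi_B(\al)+\rho_\bt\phi_B(\bt)$. This accounts for the sum of the $T_k$.

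Let $b_v=\lo s^{-1}W_v(f)$ be the first term of \eqref{sub}. It remains to bound the sum of $x_v=\min\{|\sigma_v(f)|,b_v\}$ over all subsidiary modes. Put $\eta=\sqrt{\ell h}$ and $Y_v=\min\{1,\eta b_v/\sqrt R\}$. Then
\[
x_v\le\sqrt R\,Y_v/\eta+\eta x_v^2/\sqrt R,
\]
and $\sum x_v^2\le R$ by \eqref{exact}. It therefore suffices to show that $\sum Y_v\le6\ell h$, where we may now sum over all internal vertices of all trees, successful or not.

Let $Y_{t,i}$ be the sum of $Y_v$ over the vertices of depth $i$ in trial $t$. We claim that
\begin{equation}\label{two}
\E_te^{Y_{t,i}}\le1+7\,\E_tY_{t,i},\qquad\quad\sum_t\E_tY_{t,i}\le1 .
\end{equation}
These imply $\E\exp(\sum_tY_{t,i})\le e^7$. Markov's inequality and a union bound over the $h$ depths then finish the proof.

The first inequality is clear for $i=0$, since $0\le Y_{t,0}\le1$. For $i\ge1$, condition on the vertices of smaller depth. The $Y_v$ of depth $i$ are then independent. By (a), (c) and $|f|\le R$,
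\[
\E W_v(f)\le Cp\min\{s^2Q^{-1/2},R\}\le Cp\,s\sqrt R\,Q^{-1/4}.
\]
So each conditional mean $\bar Y_v$ is at most $1/p$. The conditional mean of $e^{Y_{t,i}}$ is at most $\prod(1+2\bar Y_v)\le1+7\sum\bar Y_v$, as required.

For the second inequality, $W_v\le W$ gives $\E_tY_{t,i}\le\lo sD(f)/(n_0\sqrt R)$. We have two bounds:
\begin{equation}\label{Dtwo}
sD(f)\le\lo Q^{-1/2}\big(u(\al)+u(\bt)\big),\qquad sD(f)\le\lo R\,\big(J(\al)+J(\bt)\big).
\end{equation}
The first is (d). The second follows from $Mq_i\le M$, which gives $D(f)\le4pM(|f|)$, together with $M\le m/s$ and \eqref{harnack}.

The numbers $G(\al,\al)$ and $G(\bt,\bt)$ differ by at most $R$. Use the first bound if both are at most $Q^{1/2}R$, and the second otherwise. With \eqref{stable}, this gives $sD(f)\le\lo Q^{-1/4}\sqrt R$ in every trial. In phases that are not near, \eqref{stable} and \eqref{Dtwo} give $sD(f)\le\lo\min\{N2^{-k},R2^k\}$. Summing over trials, over $j$ and over $k$, we find
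\[
\sum_t\E_tY_{t,i}\le\lo(Q^{-1/4}+1/N)\le1 .\qedhere
\]
\end{proof}

\section{Completion of the proof}
At most $O(\ell N^2)$ phases are near for some pair. By a union bound there is an outcome of the trials in which Lemma \ref{end} holds for all these phases, all $j$ and all $x\in A$, and Lemma \ref{subs} holds for all pairs. Fix such an outcome and a pair $\al,\bt$. It remains to show that the sum of $T_k(\al)$ over near $k$ is at most $C\Lambda\sqrt R$.

Let $k$ be near. We may assume that $\al$ is not grounded at the end of phase $k$. By (G1) and (G2),
\[
2^j/m_k(V)\le g_{k,j}(\al)\le2^j/m_k(\al).
\]
By \eqref{sources}, $g_{k,j}(\al)>4^j$ at $j=-k-\ell$, and $g_{k,j}(\al)\le4^j$ at $j=-k+\ell$. Assign to $k$ the least $j$ in this range with $g_{k,j}(\al)\le4^j$. Then
\[
s^2/4<g_{k,j}(\al)\le s^2,\qquad\chi(\al)=1 .
\]
By Lemma \ref{fix}, the sum of $F(\al)/s$ over the phases assigned a given $j$ is at most $\Lambda$.

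At the end of phase $k$, (G3) gives $u_k=G^{P_0M}(m+P_0Mu_k)$. By (G2),
\[
G^{P_0M}(\al,y)\le\gamma\,\Gamma_0(\al,y),\qquad\gamma=\min\{1,G(\al,\al)/\Gamma_0(\al,\al)\}.
\]
Since $M$ is supported in $A$, Lemma \ref{end} yields $u_k(\al)\le C\gamma F(\al)$, that is,
\begin{equation}\label{uJ}
u_k(\al)\le CF(\al),\qquad J_k(\al)\le CF(\al)/\Gamma_0(\al,\al).
\end{equation}
There are two cases.

\medskip
1. Suppose $g_{k+d_0,j}(\al)>s^2/4$. By \eqref{ahead}, $\Gamma_0(\al,\al)>s^2/4$. Lemma \ref{lead} and \eqref{uJ} give
\[
T_k(\al)\le C\,\frac{F(\al)}s\,\min\{s,\ R^{3/4}s^{-1/2}\}.
\]
Summing first over $k$ and then over $s=2^j$, we obtain $C\Lambda\sqrt R$.

\medskip
2. Suppose $g_{k+d_0,j}(\al)\le s^2/4$. As $g_{k,j}(\al)$ decreases in $k$ and exceeds $s^2/4$, this happens for at most $d_0$ phases for each $j$. From $L+P_0M\preceq P_0(L+\hat M)$ we get $\Gamma_0(\al,\al)\ge s^2/4P_0$. Lemma \ref{lead}, \eqref{crude}, \eqref{uJ} and $F(\al)\le\Lambda s$ give
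\[
T_k(\al)\le C\min\{\sqrt R,\ \Lambda s,\ P_0\Lambda R^{3/4}s^{-1/2}\}.
\]
The sum of the right side over $j$ is at most $C\sqrt R\log\ell$. These phases therefore contribute at most $C\sqrt R\,(\log\ell)^2\le C\Lambda\sqrt R$.

\medskip
The same holds for $\bt$. Together with \eqref{crude} and Lemma \ref{subs}, this proves \eqref{main}. \hfill$\square$

\section{Two-dimensional lattice: A lower bound}
By an \emph{expansion} we mean any finite family of real or complex functions satisfying \eqref{exact} for all pairs. The number of functions is arbitrary, and they need not be orthogonal. Separating real and imaginary parts changes only constants below, so we take them real.

\begin{proposition}
In every expansion for the periodic $\sqrt N\times\sqrt N$ lattice of unit resistors, some pair satisfies
\[
\sum_i|\phi_i(\al)-\phi_i(\bt)|\ge c\sqrt{R_{\al\bt}\log N},
\]
and some pair needs at least $c\log N$ terms to reach $R_{\al\bt}/2$.
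\end{proposition}
\begin{proof}
Subtract from each $\phi_i$ its mean. Polarization of \eqref{exact} gives $\sum_i\phi_i\phi_i^T=L^+$, the pseudoinverse of $L$. Testing this on $L\phi_i$ gives $\cE(\phi_i)\le1$.

Let $\|\cdot\|_1$ and $\|\cdot\|_2$ refer, in this proof, to the uniform probability on $V$. The eigenvalue at wave number $\kappa\in\mathbb Z^2$, taken of least length, is of order $|\kappa|^2/N$. Hence
\[
\sum_i\|\phi_i\|_2^2=\frac1N\sum_{\kappa\ne0}\frac1{\lambda_\kappa}\ge c\log N,
\]
while \eqref{wu} gives $R_{\al\bt}\le C\log N$. Splitting the Fourier series of $f$ at $|\kappa|=K$ shows that its variance is at most $CK^2\|f\|_1^2+C\cE(f)/K^2$. Optimizing $K$ gives Nash's inequality \cite{nash2},
\[
\operatorname{Var}f\le C\|f\|_1\sqrt{\cE(f)} .
\]
The mean of $|\phi_i(\al)-\phi_i(\bt)|$ over all pairs is therefore at least $\|\phi_i\|_1\ge c\|\phi_i\|_2^2$. Summing over $i$ proves the first claim.

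For the second, let $f_i=(|\phi_i|-K)_+$ with $K\ge1$. Then $\cE(f_i)\le1$ and $\|f_i\|_1\le\|\phi_i\|_2^2/K\le C$. Nash's inequality gives $\|f_i\|_2^2\le C\|\phi_i\|_2^2/K$. Since $|\phi_i(\al)-\phi_i(\bt)|\le2K+f_i(\al)+f_i(\bt)$, the sum of the $n$ largest terms has mean at most
\[
12K^2n+(C/K)\sum_i\|\phi_i\|_2^2 .
\]
The mean of $R_{\al\bt}/2$ is $\sum_i\|\phi_i\|_2^2$. Taking $K$ to be a large constant forces $n\ge c\log N$.
\end{proof}

\section{Complete graphs: A lower bound}
The number $\epsilon^{-1}$ of terms cannot be replaced by a smaller power of $1/\epsilon$, even at the price of a larger power of $\log N$.

\begin{proposition}
There is a constant $\delta>0$ such that, for large $N$, some complete graph with conductances $1$ and $2$ has the following property. In every expansion, some pair needs at least $cN/\log N$ terms to reach relative accuracy $\delta/N$.
\end{proposition}
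\begin{proof}
Suppose that $n\le N$ terms suffice for each of these $2^{N(N-1)/2}$ networks. Their nonzero eigenvalues lie in $[N,2N]$, so $R_{\al\bt}\le2/N$.

Let $\Psi$ have entries $\Psi_{\al i}=\phi_i(\al)-\phi_i(o)$, and let $\Pi$ be the projection orthogonal to the constants. Then $\Pi\Psi\Psi^T\Pi=L^+$, so $\Pi\Psi$ has operator norm at most $N^{-1/2}$. Form $H$ by keeping the $n$ largest entries of each row of $\Psi$ and rounding them to multiples of $N^{-3}$. In the Frobenius norm,
\[
\|\Psi-H\|_F^2\le3\delta/N,\qquad\text{hence}\qquad\|L^+-\Pi HH^T\Pi\|_F\le7\sqrt\delta/N .
\]
After its zero columns are deleted, $H$ has at most $nN$ columns. So $HH^T$ takes at most $N^{CnN}$ values. Two networks with the same $HH^T$ satisfy
\[
\|L-L'\|_F=\|L(L'^+-L^+)L'\|_F\le56\sqrt\delta\,N,
\]
and so differ in at most $C\delta N^2$ resistors. For small $\delta$, at most $2^{N^2/4}$ networks share one value. Thus $N^{CnN}\,2^{N^2/4}\ge2^{N(N-1)/2}$, which gives $n\ge cN/\log N$.
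\end{proof}

\section{Estimates for the random trees}
We now prove Proposition \ref{est}.

\medskip\noindent
1. Proof of (a):

\medskip
If $\sigma\ge0$ and $\Gamma\sigma\le1$, then (G1) and (G3) give
\[
G\sigma=G^{\hat M}\sigma+G(\hat M\,G^{\hat M}\sigma)\le1+u/s .
\]
For $x\in A$ take $\sigma=\delta_x/\Gamma(x,x)$. As $\Gamma(x,x)\le2s^2$, \eqref{stable} gives
\[
u(x)^2\le G(x,x)\le2s^2(1+u(x)/s).
\]
Hence $u(x)\le3s$ and $G(x,x)\le8s^2$.

Next let $\sigma_0\ge0$ be the equilibrium distribution of $B$ for $\Gamma$, so that $\Gamma\sigma_0=1$ on $B$ and $\Gamma\sigma_0\le1$ elsewhere. Then $G(\sigma_0,\sigma_0)\le4\sigma_0(B)$, and (G4) gives $\sigma_0(B)\le4\capa B$. Finally,
\[
\sigma(B)^2=\Gamma(\sigma,\sigma_0)^2\le\Gamma(\sigma,\sigma)\,\sigma_0(B).
\]

\medskip\noindent
2. Proof of (b):

\medskip
Two applications of (G3) give
\[
u=G^{P_iM}m+\hat q_iu+G^{P_iM}(\hat M\,\hat q_iu).
\]
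The first term is at most $\tau$. By (a), $\hat q_iu\le3s$, so the last term is at most $3\tau$. By the definition of $E$, $\hat q_iu\le q_iu+s/\ell^2$.

\medskip\noindent
3. Proof of (c):

\medskip
By (G3), $\hat q_if\le f$ for every $i$, and
\[
\hat q_i(I-\hat q_{i+1})=(\hat q_{i+1}-\hat q_i)/(Q-1).
\]
Take an edge below $v$ that joins depths $i'$ and $i'+1$. Condition on the node $x'$ from which its upper end is placed. The mean square increment of $f$ along the edge is at most the value at $x'$ of
\[
\hat q_{i'}(\hat q_{i'+1}-I)f^2+2\hat q_{i'}\big[f\,(I-\hat q_{i'+1})f\big].
\]
Since $(I-\hat q_{i'+1})f\ge0$, and $0\le f\le H$ on $A$, this is at most $3H^2/(Q-1)$. There are fewer than $2p$ edges, and (c) follows.

\medskip\noindent
4. Proof of (d):

\medskip
Since $Mq_i\le M$, we have
\[
D(f)\le2p\max_{i\ge1}\sum_{z,y\in E}M(z)q_i(z,y)\,|f(y)-f(z)| .
\]
First let $x\in E$ and $f=G(x,\cdot)$. Put $\varepsilon=1/M(V)$ and $\zeta=\sqrt{f+\varepsilon}-\sqrt\varepsilon$, which vanishes on $S$. We use the inequality $(\sqrt a-\sqrt b)^2\le\frac14(a-b)(\log a-\log b)$, as is usual in entropy estimates \cite{dsc}. It gives
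\[
\cE(\zeta)\le\tfrac14\cE\big(f,\log(1+f/\varepsilon)\big)=\tfrac14\log\big(1+G(x,x)M(V)\big)\le C\ell,
\]
because $G(x,x)M(V)\le16\cdot2^{j+k}\le16\cdot2^\ell$.

Write $K=P_iM$, also read as a diagonal matrix. Then
\begin{align*}
P_i\sum_{z,y}M(z)q_i(z,y)\,(\zeta(y)-\zeta(z))^2&\le2\,\zeta^T(K-KG^KK)\zeta\\
&=2\min_w\big\{\cE(w)+K((\zeta-w)^2)\big\}\le2\cE(\zeta),
\end{align*}
where $w$ ranges over the functions vanishing on $S$. Moreover $M(f+\varepsilon)\le u(x)/s+1\le4$. Now factor
\[
|f(y)-f(z)|=|\zeta(y)-\zeta(z)|\,\big(\sqrt{f(y)+\varepsilon}+\sqrt{f(z)+\varepsilon}\big).
\]
The Cauchy--Schwarz inequality and $P_i\ge Q$ give $D(f)\le Cp\sqrt{\ell/Q}$.

For a general node $x$, let $\pi$ be the distribution of the first node of $E$ reached from $x$ before absorption. On $E$ we have $G(x,\cdot)=\sum_{x'}\pi(x')G(x',\cdot)$. Also $u(x)\ge\pi(u)\ge\pi(E)\,s/\ell^2$. Since $D$ is a seminorm that depends only on values on $E$, (d) follows.

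\medskip\noindent
5. Proof of (e):

\medskip
Pairs consisting of the same leaf twice contribute at most $2s^2/p$. A fraction $2^{-i}$ of all ordered pairs of leaves have their last common ancestor at depth $i-1$. Given its position $z$, the two leaves are independent, each with the defective distribution $\pi=q_i\cdots q_h(z,\cdot)$.

By (G1) and (G3), for every $i'$ and $y$,
\[
q_{i'}\Gamma(\cdot,y)\le\Gamma(\cdot,y)-G_\emptyset^{\hat M+P_{i'}M}(\cdot,y)\le\Gamma(\cdot,y).
\]
Applying this repeatedly, and then \eqref{ahead}, we obtain
\[
\Gamma(\pi,\pi)\le\Gamma(\pi,\delta_z)\le\Gamma(z,z)-G_\emptyset^{\hat M+P_iM}(z,z)\le r_i(z).
\]
The distribution of $z$ is dominated by $\Pi_i(x,\cdot)$, and (e) follows. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{lp} R. Lyons and Y. Peres, {\it Probability on Trees and Networks} (Cambridge University Press, 2016).
\bibitem{wu} F. Y. Wu, Theory of resistor networks: The two-point resistance, {\it J. Phys. A} {\bf 37} 6653 (2004).
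\bibitem{tw} W.-J. Tzeng and F. Y. Wu, Theory of impedance networks: The two-point impedance and $LC$ resonances, {\it J. Phys. A} {\bf 39} 8579 (2006).
\bibitem{ikw} N. Sh. Izmailian, R. Kenna and F. Y. Wu, The two-point resistance of a resistor network: A new formulation and application to the cobweb network, {\it J. Phys. A} {\bf 47} 035003 (2014).
\bibitem{ss} D. A. Spielman and N. Srivastava, Graph sparsification by effective resistances, {\it SIAM J. Comput.} {\bf 40} 1913 (2011).
\bibitem{ls} L. Li and S. Sachdeva, A new approach to estimating effective resistances and counting spanning trees in expander graphs, arXiv:2211.01468.
\bibitem{dks} R. V. Dwaraknath, I. Karmarkar and A. Sidford, Towards optimal effective resistance estimation, arXiv:2306.14820.
\bibitem{ly} R.-H. Li and Y. Yang, An $m+n^{3/2}$ algorithm for counting spanning trees by $\ell_1$-regularized resistance, arXiv:2609.03574.
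\bibitem{srs} A. Schild, S. Rao and N. Srivastava, Localization of electrical flows, arXiv:1708.01632.
\bibitem{ggns} O. Gurel-Gurevich, A. Nachmias and S. Sachdeva (2026), as quoted in Lemma 3 of arXiv:2612.36280.
\bibitem{ow} H. Owhadi, Multigrid with rough coefficients and multiresolution operator decomposition from hierarchical information games, arXiv:1503.03467.
\bibitem{sso} F. Sch\"afer, T. J. Sullivan and H. Owhadi, Compression, inversion, and approximate PCA of dense kernel matrices at near-linear computational complexity, arXiv:1706.02205.
\bibitem{amv} K. Axiotis, A. M\k{a}dry and A. Vladu, Faster sparse minimum cost flow by electrical flow localization, arXiv:2111.10368.
\bibitem{jt} P. Jorgensen and F. Tian, Frames and factorization of graph Laplacians, arXiv:1404.1424.
\bibitem{nash1} J. Nash, Non-cooperative games, {\it Ann. of Math.} {\bf 54} 286 (1951).
\bibitem{nash2} J. Nash, Continuity of solutions of parabolic and elliptic equations, {\it Amer. J. Math.} {\bf 80} 931 (1958).
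\bibitem{dsc} P. Diaconis and L. Saloff-Coste, Logarithmic Sobolev inequalities for finite Markov chains, {\it Ann. Appl. Probab.} {\bf 6} 695 (1996).
\end{thebibliography}
\end{document}
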